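# Weil reciprocity and intersection connections in all dimensions and on singular fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freixas i Montplet and Wentworth attached trace and intersection connections to flat relative connections on smooth families of curves. We extend their theorems to flat projective families of any dimension with normal fibres, and we construct the intersection connection in any rank. We also prove a converse: Weil reciprocity for a single tuple of very ample bundles, with no base change, already characterises the canonical extension. Finally, we compute the full polar part of the intersection connection at arbitrary plane curve singularities. In a one-parameter family of curves with smooth total space the pole has order at most two, and order two can occur exactly when the singularity is not quasi-homogeneous.

## 1. Introduction

### 1.1 Conventions

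Throughout, $S$ is a smooth connected quasi-projective complex variety of positive dimension. The morphism $\pi:X\to S$ is flat and projective, with connected reduced fibres of pure dimension $n\ge1$. Its smooth locus is $U\subset X$. Bundles are algebraic, and base changes are to smooth varieties.

Connections are $C^\infty$ and compatible with the holomorphic structure. Thus, in a holomorphic frame and holomorphic coordinates $(z,s)$ on $U$,
$$\nabla=d+\sum_l a_l\,dz_l+\sum_j b_j\,ds_j. \tag{1}$$
A *relative connection* $\nabla_{\rm rel}$ retains only the $a_l$. It has extensions of the form (1), by a partition of unity. It is *flat* if it is flat on each fibre; the $a_l$ are then holomorphic in $z$. It is *holomorphic* if the $a_l$ are holomorphic in $(z,s)$.

### 1.2 Previous results

Let $\pi$ be a smooth family of curves, and let $L$ be a line bundle rigidified along a section. Freixas i Montplet and Wentworth [FW, Theorem 1.1] proved that a flat relative connection on $L$ has a unique rigidified extension satisfying Weil reciprocity,
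$$\operatorname{tr}_{\operatorname{div}f/S}(\nabla\ell/\ell)=\operatorname{tr}_{\operatorname{div}\ell/S}(df/f), \tag{2}$$
for all rational functions $f$ and rational sections $\ell$ in general position, after every base change. This gives a *trace connection* on each Deligne pairing $\langle L,M\rangle$. When both bundles have flat relative connections, they construct an *intersection connection* [FW, Theorem 1.2].

Eriksson, Freixas i Montplet and Wentworth [EFW, Theorem C] extended the intersection connection to vector bundles on smooth families of curves. They used canonical extensions coming from harmonic maps, and computed the curvature for irreducible connections.

Earlier, following Beilinson, Bloch and Esnault [BE] treated algebraic relative connections for smooth $\pi$ of any dimension. They obtained an isomorphism class of line bundles with connection refining $\pi_*c_{n+1}$.

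These results all assume that $\pi$ is smooth, and the reciprocity theorem concerns only curves.

### 1.3 Trace connections

Let $M_1,\dots,M_n$ be relatively very ample. Consider sections $m_i$ of some of the $M_i$, defined over a Zariski open subset of $S$. Call them *admissible* if, for every $c\geq 0$, any $c$ of them cut out a scheme with normal fibres of pure dimension $n-c$. An admissible $(n-1)$-tuple cuts out a smooth family of curves $C\subset U$, called an *admissible curve*.

An admissible $n$-tuple $m$ cuts out a finite étale scheme $Z$, and identifies $\langle L,M_1,\dots,M_n\rangle$ with the norm $N_{Z/S}L$. A connection $\nabla$ on $L|_U$ therefore induces a connection $\nabla^m$ on the pairing:
$$\nabla^m\langle\ell,m_1,\dots,m_n\rangle=\operatorname{tr}_{Z/S}(\nabla\ell/\ell)\otimes\langle\ell,m_1,\dots,m_n\rangle .$$
We say that $\nabla$ *satisfies reciprocity for $(M_i)$* if $\nabla^m$ is independent of $m$. For $n=1$, this is (2) for the quotients $f=m'/m$ of sections of the single bundle $M_1$.

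Call $\nabla$ *harmonic* if in (1) the $a_l$ are holomorphic in $z$ and the $b_j$ are pluriharmonic in $z$. By the chain rule, this condition is independent of frames and coordinates. It is preserved by base change and by restriction to smooth subfamilies.

**Theorem A.** *Suppose the fibres of $\pi$ are normal, and let $L$ be a line bundle on $X$.*

1. *For a connection $\nabla$ on $L|_U$, the following are equivalent:*
   - *(a) it satisfies reciprocity for one tuple $(M_i)$;*
   - *(b) it satisfies reciprocity for every tuple, after every base change;*
   - *(c) it is harmonic.*

   *For $n=1$, these are also equivalent to (2) for all $f$, after every base change.*

2. *Every flat relative connection on $L|_U$ has a harmonic extension, unique up to adding a $(1,0)$-form from $S$. Given a section $\sigma:S\to U$ and a rigidification $\sigma^*L\simeq\mathcal O_S$, exactly one harmonic extension is trivial along $\sigma$.*

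3. *A harmonic connection defines a trace connection on $\langle L,M_1,\dots,M_n\rangle$, over all of $S$, for arbitrary line bundles $M_i$. It is multi-additive and commutes with base change. The Chern connection of a smooth, fibrewise flat metric on $L$ is harmonic, and its trace connection is the Chern connection of Deligne's metric.*

The case $n=1$ contains [FW, Theorem 1.1], and strengthens it through (a)$\Rightarrow$(c). One very ample bundle replaces all functions on all base changes. Moreover, fibrewise flatness, and hence $\deg L=0$, is a consequence of reciprocity. Normality cannot simply be dropped (§4.5).

### 1.4 Intersection connections

For a vector bundle $E$, let
$$\mathcal I=\langle c_2(E)\,c_1(M_2)\cdots c_1(M_n)\rangle$$
be Elkik's intersection bundle, recalled in §2. We treat in parallel the *split case*: $E=L\oplus L'$, all frames, metrics and connections are diagonal, and $\mathcal I=\langle L,L',M_2,\dots,M_n\rangle$. Put
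$$B(P,Q)=\operatorname{tr}P\operatorname{tr}Q-\operatorname{tr}(PQ),\qquad e_2(P)=\tfrac12B(P,P).$$

Let $F$ be the curvature of an extension of a flat relative connection. For a complex tangent vector $v$ at $s$, with any lift $\tilde v$, set
$$\gamma_v=(\iota_{\tilde v}F)|_{U_s}.$$
This form is closed by the Bianchi identity. Adding $\sum\varphi_j\,ds_j$ to the extension changes $\gamma_{\partial/\partial s_j}$ by $-\nabla_{\rm rel}\varphi_j$ and leaves $\gamma_{\partial/\partial\bar s_j}$ unchanged. So the class $[\gamma_v]\in H^1(U_s,\operatorname{End}E)$ depends only on $\nabla_{\rm rel}$. In rank one it is the Gauss–Manin invariant of [FW].

**Theorem B.** *Suppose the fibres are normal. A flat relative connection on $E|_U$ determines a connection $D$ on $\mathcal I$ over all of $S$, characterised by two properties:*

- *it is additive in each $M_i$;*
- *for very ample $M_i$, it agrees with the intersection connection of every admissible curve $C$.*

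*It commutes with base change, and is holomorphic if $\nabla_{\rm rel}$ is. For very ample $M_i$, its curvature is*
$$F_D(v,w)=\frac1{2\pi i}\int_{C_s}B(\gamma_v,\gamma_w). \tag{3}$$
*In the split case $D$ is symmetric and bi-additive. It equals the trace connection when the relative connection on $L'$ comes from a fibrewise flat metric.*

No irreducibility is assumed. We do not need, and do not generalise, the higher-rank canonical extensions of [EFW].

### 1.5 Degenerations

Now let $n=1$, let the general fibre be smooth, and let $\nabla_{\rm rel}$ be a holomorphic relative connection on $E|_U$. Fix $o\in S$. At each singular point $p$ of $X_o$, assume one of the following.

**(K)** Near $p$, the connection takes values in the Kähler differentials $\Omega^1_{X/S}$. The singularity is arbitrary. Put $\Theta_p=0$.

**(P)** Near $p$, we have $X=\{G(x,y,s)=0\}$, and the connection takes values in the dualising sheaf. Thus $\nabla_{\rm rel}=d+A\,dx/G_y$ for a holomorphic matrix $A(x,y,s)$. Put
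$$\Theta_p=-\sum_j\sum_q\operatorname{Res}_q\!\left[e_2(A)\,\frac{\partial G/\partial s_j}{G}\,;\,G_x,G_y\right]ds_j ,$$
where $q$ runs over the critical points of $G(\cdot,\cdot,s)$ near $p$.

Here $\operatorname{Res}_q[\phi;P,Q]$ is the Grothendieck residue of $\phi\,dx\wedge dy/(PQ)$. It is alternating in $(P,Q)$, and $\operatorname{Res}_0[\phi;x,y]=\phi(0)$.

**Theorem C.** *Each $\Theta_p$ is meromorphic near $o$. In a holomorphic frame of $\mathcal I$ at $o$, the connection form of $D$ equals $\sum_p\Theta_p$ plus a holomorphic form.*

**Corollary D.**

1. *Let $n$ be arbitrary and the general fibre normal. For a flat holomorphic relative connection $E\to E\otimes\Omega^1_{X/S}$, the connection $D$ extends holomorphically across all reduced fibres.*

2. *Let $n$ be arbitrary, $\dim S=1$, $X$ smooth, and $X_o$ a simple normal crossing divisor. For a flat holomorphic relative logarithmic connection, $D$ has at most a simple pole at $o$, with residue*
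$$\sum_Y e_2(A_Y)\,(M_2\cdots M_n\cdot Y).$$
*Here $Y$ runs over the components of the double locus, and $A_Y$ is the residue of $\nabla_{\rm rel}$ along $Y$ on either branch.*

3. *In case (P), suppose $\dim S=1$ and $G=f(x,y)-t$. Take $A$ independent of $t$. Then*
$$\Theta_p=-\Big(\frac{R_0}{t}+\frac{R_1}{t^2}\Big)dt,\qquad R_k=\operatorname{Res}_p[f^ke_2(A);f_x,f_y].$$
*If the singularity is quasi-homogeneous, then $R_1=0$. Every other reduced plane curve singularity occurs in a family where $D$ has a double pole, already in the split case.*

The relation between Grothendieck residues and the intersection form on vanishing cohomology goes back to Varchenko [Va]. It is closely related to (3) of the corollary for trivial line bundles. The number $R_0$ is a residue of Baum–Bott type, as in [CL]. Our proofs also use Chern–Simons transgression as in [EFW], Bott's vanishing argument, and the Cramér–Wold device.

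## 2. Preliminaries

Put $\kappa=i/2\pi$, so that $-2\pi i\kappa=1$. Fibre integration $\pi_*$ commutes with $d$ and lowers bidegrees by $(n,n)$.

### 2.1 Deligne pairings

We use the following standard facts [De, El, Zh, EF].

The pairing $\langle L_0,\dots,L_n\rangle$ is symmetric and multi-additive, and commutes with base change. In relative dimension zero it is the norm. A section $m$ of $L_n$ cutting out a relative Cartier divisor gives a restriction isomorphism
$$r_m:\langle L_0,\dots,L_n\rangle_{X/S}\xrightarrow{\sim}\langle L_0,\dots,L_{n-1}\rangle_{\operatorname{div}m/S}.$$
These isomorphisms commute with each other, with base change, and with additivity in the other entries. Possible signs do not affect connections.

Smooth metrics on the $L_i$ induce a symmetric, multi-additive metric on the pairing. It commutes with base change and satisfies
$$\log\|\mathbf e\|^2=\log\|r_m\mathbf e\|^2+\pi_*\Big(\log\|m\|^2\prod_{i<n}c_1(L_i)\Big). \tag{4}$$
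If $\pi$ is smooth, this metric is smooth, with Chern form $\pi_*\prod_i c_1(L_i)$. For any flat projective morphism of varieties it is continuous [Mo, Theorem A].

For $E$ of rank $r$, let $\xi=\mathcal O(1)$ on $\mathbb P(E)$. By definition,
$$\mathcal I=\langle\det E,\det E,M_2,\dots,M_n\rangle_{X/S}\otimes\langle\underbrace{\xi,\dots,\xi}_{r+1},M_2,\dots,M_n\rangle_{\mathbb P(E)/S}^{-1}.$$
A metric $h$ on $E$ and metrics on the $M_i$ therefore give a metric on $\mathcal I$. Write $\nabla^h$ and $F_h$ for the Chern connection and curvature of $h$.

The push-forward of $c_1(\xi)^{r+1}$ to $X$ is $c_1(E,h)^2-c_2(E,h)$, as a form [Mou]. Since $c_2(E,h)=\kappa^2e_2(F_h)$, we obtain two facts, which also hold in the split case.

- For smooth families of curves, the Chern connection $D^h$ of $\mathcal I$ has curvature $\kappa\,\pi_*e_2(F_h)$.
- For $n=2$ and a section $m$ of $M_2$ as above,
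$$\log\|\mathbf e\|^2=\log\|r_m\mathbf e\|^2+\kappa^2\pi_*\big(\log\|m\|^2\,e_2(F_h)\big). \tag{5}$$

For a rational section $m$ of a hermitian line bundle $(M,k)$, the Poincaré–Lelong formula on $U$ reads
$$d\eta_m=F_k+2\pi i\,\delta_{\operatorname{div}m},\qquad \eta_m:=\partial\log\|m\|^2. \tag{6}$$
Our divisors will be smooth over $S$, so they are locally defined by a fibre coordinate. Fibre integrals of $\log\|m\|^2$ or $\eta_m$ against smooth forms with proper support in $U$ are therefore smooth.

### 2.2 Admissible tuples

Assume the fibres are normal. Admissibility at $s$ is a Zariski open condition on $s$ and on the sections, since normality of fibres is open in flat proper families. By the Bertini–Seidenberg theorem, a tuple admissible at $s$ stays so after adjoining a general member of a very ample system.

Admissible sections form fibrewise regular sequences. Hence their zero schemes are flat, and the smooth loci of these schemes lie in $U$. Their positive-dimensional fibres are connected, by the connectedness theorem for ample divisors.

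We need three further facts.

**(G1)** *Two tuples $m,m'$ admissible at $s$ are joined by a chain of such tuples, changing one entry at a time.*

Take $m''$ general in $\prod_i\operatorname{span}(m_i,m_i')$. Every tuple mixing entries of $m$ and $m''$ is admissible, because this open condition holds for $m''=m$. The same applies to $m'$ and $m''$.

**(G2)** *The tangent lines of admissible curves cut by $M_2,\dots,M_n$ are dense among the tangent lines of $U_s$.*

By very ampleness, any tangent line is tangent to a curve cut out transversally near its base point. Perturb the sections slightly to make them admissible.

**(G3)** *Distinct points $x,x'\in U_s$ lie on a smooth connected projective curve in $U_s$. It deforms to a smooth proper holomorphic family of curves through the nearby pairs $(y,y')\in U\times_SU$.*

Embed $X$ locally in $\mathbb P^N\times S$. Cubics through $x,x'$ have no other base points, and have arbitrary differentials at both points. So $n-1$ general such cubics miss $\operatorname{Sing}X_s$, which has dimension at most $n-2$, and cut out a smooth connected curve transversally. The cubics through $(y,y')$ form a vector bundle over the pairs, so we can move the chosen cubics holomorphically. By properness, nearby curves remain smooth and inside $U$.

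## 3. Smooth families of curves

This section recalls the construction of [FW, EFW] and proves the properties we need.

In any dimension, write $\nabla=\nabla^h+\alpha$, and let $F_u$ be the curvature of $\nabla^h+u\alpha$. The transgression form $T=\int_0^1B(\alpha,F_u)\,du$ has only types $(3,0)$ and $(2,1)$. It satisfies
$$dT=e_2(F)-e_2(F_h),\qquad T^{2,1}=B(\alpha,F_h)+\tfrac12B(\alpha,\bar\partial\alpha). \tag{7}$$
For a smooth family of curves, the intersection connection is
$$D(\nabla)=D^h+\kappa\,\pi_*T=D^h+\kappa\,\pi_*T^{2,1}. \tag{8}$$
Its curvature is $\kappa\,\pi_*e_2(F)$. Rescaling the metric of $\mathcal I$ by a constant does not change it. In the split case, (7) shows that it is symmetric and bi-additive.

**Lemma 1.** *If $\nabla_{\rm rel}$ is flat, then (8) is independent of $h$ and of the extension $\nabla$. Its curvature is (3), and it is holomorphic if $\nabla_{\rm rel}$ is.*

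*Proof.* Use real coordinates $t_j$ on $S$. Modulo terms with two base differentials, $F=\sum dt_j\wedge\gamma_j$. Hence
$$(\pi_*e_2(F))(v,w)=-\int_{X_s}B(\gamma_v,\gamma_w),$$
which gives (3). By Stokes' theorem, this depends only on the classes $[\gamma_v]$ and $[\gamma_w]$.

If $\nabla_{\rm rel}$ is holomorphic, (1) gives $\gamma_{\partial/\partial\bar s_j}=0$. The curvature then has type $(2,0)$, so $D(\nabla)$ is holomorphic.

For independence, pull $\nabla_{\rm rel}$ back to the family over $S\times\mathbb P^1$. Choose a metric and an extension there that restrict to two given choices at $0$ and $\infty$. By (3), the curvature of (8) is pulled back from $S$.

Let $\omega$ be its connection form in a frame from $S$. On each $\{s\}\times\mathbb P^1$, the form $\omega$ is closed of type $(1,0)$, and therefore zero. Thus $\omega=\sum g_j\,ds_j$. As $d\omega$ has no mixed terms, the $g_j$ are constant along $\mathbb P^1$. ∎

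**Lemma 2.** *Let $\nabla$ be any connection on $L$, with curvature $F$. Let $m$ be a rational section of a hermitian line bundle $(M,k)$, with étale divisor. Then, in the split case with metric $h\oplus k$,*
$$D(\nabla\oplus\nabla^k)=\nabla^m+\kappa\,\pi_*(\eta_m\wedge F). \tag{9}$$

*Proof.* If $\nabla=\nabla^h$, apply $\partial$ to (4), which extends to rational sections by additivity. Replacing $\nabla^h$ by $\nabla^h+\alpha$ adds $\kappa\pi_*(\alpha\wedge F_k)$ to the left side.

We have $\pi_*(\eta_m\wedge\alpha)=0$ by type. Differentiating this and using (6) gives
$$\kappa\,\pi_*(\alpha\wedge F_k)=\operatorname{tr}_{\operatorname{div}m/S}\alpha+\kappa\,\pi_*(\eta_m\wedge d\alpha).$$
This is the change in the right side. ∎

Replacing $\nabla^k$ by $\nabla^k+\beta$ adds $\kappa\pi_*(\beta\wedge F)$ to (9). Indeed, this follows from (7) and $\pi_*(\alpha\wedge\bar\partial\beta)=\pi_*(\beta\wedge\bar\partial\alpha)$. So in the split case (8) is exactly the formula defining the intersection connection in [FW].

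## 4. Proof of Theorem A

Let $C$ be an admissible curve, and suppose $\nabla|_C$ is flat on fibres. For $v=\partial/\partial s_j$, formula (1) on $C$ gives $\gamma_v^{0,1}=-\bar\partial_zb_j$. Put
$$\rho_v=d\gamma_v^{0,1}=-\partial_z\bar\partial_zb_j .$$
The form $\pi_*(\eta_m\wedge F)$ has type $(1,0)$, and Stokes' theorem gives
$$\pi_*(\eta_m\wedge F)(v)=-\int_{C_s}\eta_m\wedge\gamma_v^{0,1}=\int_{C_s}\log\|m\|^2\,\rho_v. \tag{10}$$

### 4.1 Harmonic connections satisfy reciprocity

If $\nabla$ is harmonic, then so is $\nabla|_C$. It is therefore flat on fibres, and $\rho_v=0$. By (9) and (10),
$$(\nabla|_C)^m=D(\nabla|_C\oplus\nabla^k) \tag{11}$$
for every metric $k$ and every rational section $m$ with étale divisor. In particular, the left side is independent of $m$. Taking $M=\mathcal O$ and $m=f,1$ gives (2).

Two admissible $n$-tuples differing in one entry share the curve cut out by their other entries. So they induce the same connection, and (G1) gives reciprocity. Harmonicity survives base change, so (c)$\Rightarrow$(b). Clearly (b)$\Rightarrow$(a).

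When $n=1$, condition (2) gives $\nabla^m=\nabla^{m'}$ on a dense open set. It therefore implies (a) by continuity.

### 4.2 Reciprocity for one tuple implies harmonicity

Assume (a). Fix a tuple $(m_1,\dots,m_n)$ admissible at $s$, and let $C$ be cut out by $m_2,\dots,m_n$. Choose a finite-dimensional space $V$ of sections of $M_1$ near $s$ that contains $m_1$ and embeds $X_s$.

Let $V^\circ\subset V$ be the dense open set of $m'$ for which $(m',m_2,\dots,m_n)$ is admissible at $s$. Write $g=m'/m_1$.

**Lemma 3.** *Let $\rho$ be a smooth $2$-form on $C_s$. Suppose that, for each $m'\in V^\circ$, one of the functions*
$$\lambda\mapsto\int_{C_s}\frac{\rho}{g-\lambda},\qquad \lambda\mapsto\int_{C_s}\log|g-\lambda|^2\,\rho$$
*vanishes almost everywhere on $\mathbb C$. Then $\rho=0$.*

*Proof.* Both functions are locally integrable by Fubini's theorem. Apply $\partial/\partial\bar\lambda$ to the first, or the Laplacian to the second, in the sense of distributions. This shows that the finite measure $g_*\rho$ vanishes.

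Hence $\int e^{i\operatorname{Re}g}\rho=0$ for $m'\in V^\circ$, and by dominated convergence for all $m'\in V$. These integrals are the Fourier transform of the image of $\rho$ under the embedding
$$C_s\setminus\operatorname{div}m_1\longrightarrow V^*,\qquad x\longmapsto\big(m'\mapsto m'(x)/m_1(x)\big).$$
Fourier uniqueness gives $\rho=0$. ∎

Let $m'\in V^\circ$. For all but finitely many $\lambda$, we have $m'-\lambda m_1\in V^\circ$. If $u$ is a regular function near $s$ with $u(s)=0$, then $m'+(u-\lambda)m_1$ also gives a tuple admissible at $s$.

Reciprocity and (9) now give $\pi_*(df/f\wedge F)=0$ on $C$, for $f=g-\lambda+u$. Evaluating on a nonzero $v\in T^{1,0}_sS$, we get
$$\int_{C_s}\frac{(\tilde vg+v(u))\,F-dg\wedge\iota_{\tilde v}F}{g-\lambda}=0 .$$
Subtract the case $u=0$ from a case with $v(u)=1$. This gives $\int_{C_s}F/(g-\lambda)=0$. By Lemma 3, $F|_{C_s}=0$.

Since $s$ was arbitrary, (10) applies. Comparing $m'-\lambda m_1$ with $m_1$ gives $\int_{C_s}\log|g-\lambda|^2\rho_v=0$. By Lemma 3 again, $\rho_v=0$. So $\nabla|_C$ is harmonic.

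We now return to $U$. The $(1,1)$-part of $F|_{U_s}$ is $\sum\bar\partial_za_l\wedge dz_l$. By (G2) it vanishes on a dense set of tangent lines, so it is zero. Thus the $a_l$ are holomorphic in $z$.

Parametrise $C$ locally by $z=z(w,s)$. The $ds_j$-coefficient of $\nabla|_C$ is
$$b_j+\sum_l a_l\,\partial z_l/\partial s_j,$$
and the sum is holomorphic in $w$. So $\partial_z\bar\partial_zb_j$ vanishes on the same dense set of lines, and is zero. This proves (c).

### 4.3 Existence and uniqueness

**Lemma 4.** *Every class in $H^1(U_s,\mathbb C)$ has a representative $\omega_1+\overline{\omega_2}$, with $\omega_1,\omega_2$ closed holomorphic $1$-forms.*

*Proof.* Take a projective resolution $\widetilde X\to X_s$ which is an isomorphism over $U_s$, and for which the complement of $U_s$ is a divisor $\bigcup E_i$. There is an exact sequence, with rational coefficients,
$$H^1(\widetilde X)\to H^1(U_s)\to\bigoplus_i\mathbb Q\,[E_i]\to H^2(\widetilde X).$$
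By normality, each $E_i$ is exceptional. A numerically trivial exceptional divisor is zero, by the negativity lemma [KM, Lemma 3.39]. So the last map is injective and the first is surjective. Now apply the Hodge decomposition on $\widetilde X$. ∎

Work over a coordinate ball in $S$ over which $U$ has a section $\sigma$. Let $\nabla^0$ be any extension of the flat relative connection, and write $\gamma_j=\gamma_{\partial/\partial s_j}$. By Lemma 4, on each fibre
$$\gamma_j=d\varphi_j+\omega_1+\overline{\omega_2},\qquad \varphi_j(\sigma(s))=0 .$$
Consequently, on each fibre,
$$\partial_z\bar\partial_z\varphi_j=\partial_z\gamma_j^{0,1}=-\partial_z\bar\partial_zb_j. \tag{12}$$

We claim that $\varphi_j$ is smooth in all variables. Restrict (12) to the family of curves in (G3). It becomes a Poisson equation on compact connected curves, with data smooth in the parameters $(y,y')$. The Green operator depends smoothly on these parameters. So $\varphi_j(y)-\varphi_j(y')$ is smooth on $U\times_SU$ away from the diagonal.

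Near a given point $y$, choose a local section $\tau$ avoiding both $y$ and $\sigma$. Then
$$\varphi_j(y)=[\varphi_j(y)-\varphi_j(\tau\pi y)]+[\varphi_j(\tau\pi y)-\varphi_j(\sigma\pi y)],$$
which proves the claim. By (12), the extension $\nabla^0+\sum\varphi_j\,ds_j$ is harmonic. A partition of unity on $S$ patches these local extensions and preserves harmonicity.

Two harmonic extensions differ by $\sum\psi_j\,ds_j$, with $\psi_j$ fibrewise pluriharmonic. By (G3) and the maximum principle, each $\psi_j$ is constant on fibres. So the difference comes from $S$. Requiring triviality along a section fixes it uniquely. This proves part 2.

### 4.4 The trace connection

For very ample $M_i$, the connections $\nabla^m$ glue. The result is visibly additive in $(L,\nabla)$, and compatible with isomorphisms and base change.

To prove additivity in $M_i$, restrict to a curve cut out by the other bundles and use (11). Every line bundle has the form $M\otimes (M')^{-1}$ with $M,M'$ relatively very ample. So the construction extends uniquely to all $M_i$ by additivity.

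If $h$ is fibrewise flat, then in a local frame $\log h$ is pluriharmonic in $z$. So is $b_j=\partial\log h/\partial s_j$, and hence $\nabla^h$ is harmonic. In the successive applications of (4), every integrand contains $c_1(L,h)$ and so vanishes on fibres. The isomorphism with $N_{Z/S}L$ is therefore an isometry. The Chern connection of that norm is $(\nabla^h)^m$. This completes the proof of Theorem A. ∎

### 4.5 Failure without normality

Let $X_0$ be a nodal cubic. Choose a coordinate $z$ identifying its smooth locus with $\mathbb C^\times$. A rational function $f$ that is a unit at the node satisfies $\prod_p z(p)^{\operatorname{ord}_pf}=1$.

On $X_0\times S$, consider the connections $d+\log|z|\,\pi^*\theta$, with $\theta$ any $(1,0)$-form on $S$. They all satisfy (2) for $f,\ell$ invertible at the node. They all extend the trivial relative connection, and are trivial along $z=1$. So uniqueness fails.

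## 5. Proof of Theorem B

Take the $M_i$ very ample. Each admissible curve $C$ gives a connection $D_C$ on $\mathcal I$, by restriction and Lemma 1. We show that $D_C$ is independent of $C$ and additive in each $M_i$.

By (G1), we may vary one section and restrict to the family of normal surfaces cut out by the others. So assume $n=2$, and write $M=M_2$. The set $\Sigma=X\setminus U$ is finite over $S$. We work in the classical topology near a point $s$.

Choose holomorphic frames of $E$ and $M$ on a neighbourhood $W$ of the finite set $\Sigma_s$. Choose metrics $h,k$ making these frames orthonormal. Shrink $S$ so that $\Sigma\subset W$. Choose any extension $\nabla$ on $U$, with transgression form $T$.

The forms $F_h$ and $F_k$ vanish on $W$. By (5), the metric on $\mathcal I$ is therefore smooth. For any admissible $m$, with curve $C$, its Chern connection is
$$D^{h,k}=D_C^h+\kappa^2\pi_*(\eta_m\wedge e_2(F_h)). \tag{13}$$
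We claim that
$$D_C=D^{h,k}+\kappa^2\pi_*(F_k\wedge T). \tag{14}$$
The right side is independent of $m$ and additive in $(M,k)$, so this will suffice.

The curve $C$ misses $\Sigma$. In the chosen frame, $\log m$ therefore has a branch on a neighbourhood $W'\subset W$ of $\Sigma_s$. Let $\chi$ be a cutoff supported in $W'$ and equal to $1$ near $\Sigma$, after shrinking $S$. Put
$$\eta'=\eta_m-d(\chi\log m).$$
This form vanishes near $\Sigma$, and $d\eta'=F_k+2\pi i\,\delta_C$. We make three observations.

- **$\pi_*(\eta'\wedge T)=0$.** Outside $W'$, the form has holomorphic degree at least $3$, so it vanishes on the two-dimensional fibres. Inside $W'$, we have $F_h=0$, and $\alpha$ restricts on each fibre to the holomorphic matrix of a flat connection. By (7), $T$ restricts to zero there.
- **$\pi_*(\eta'\wedge e_2(F))=0$.** Since $F$ vanishes on fibres, each term of $e_2(F)$ contains two base differentials. The push-forward has degree one.
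- **$\eta'\wedge e_2(F_h)=\eta_m\wedge e_2(F_h)$,** because $F_h=0$ on $W$.

Pushing forward $d(\eta'\wedge T)$ and using (7) now gives
$$0=\pi_*(F_k\wedge T)+2\pi i\,(\pi|_C)_*T+\pi_*(\eta_m\wedge e_2(F_h)).$$
Multiply by $\kappa^2$, and use (8) and (13). This proves (14).

The $D_C$ therefore glue, and the construction extends to arbitrary $M_i$ by additivity. Base change, holomorphicity, formula (3), symmetry and bi-additivity follow from the case of curves in §3. The comparison with the trace connection follows from (11) and additivity in $L'$. ∎

## 6. Proof of Theorem C

We work near $o$. Let $S^\circ$ be the locus of smooth fibres.

**Step 1: meromorphicity.** At a point of type (P), the critical scheme $\{G_x=G_y=0\}$ is finite and flat over $S$, because a reduced plane curve singularity is an isolated critical point. The sum of residues is an $\mathcal O_S$-linear functional on its coordinate algebra.

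Let $\delta\in\mathcal O_S$ be the norm of $G$ from this algebra. It is invertible on $S^\circ$, and $\delta/G$ belongs to the algebra by Cayley–Hamilton. So $\delta\,\Theta_p$ is holomorphic.

A linear change of $(x,y)$ of determinant $1$ preserves both the relative form $dx/G_y$ and $\Theta_p$. We may therefore assume that $p$ is an isolated zero of $G_y$ on $X_o$.

**Step 2: a smooth reference connection.** Choose holomorphic frames of $E$ near the points $p$, using the given frames in case (P). Choose a metric $h$ making them orthonormal.

The metric on $\mathcal I$ is continuous by Moriwaki's theorem. Its curvature on $S^\circ$ is $\kappa\pi_*e_2(F_h)$. This extends to a smooth closed $(1,1)$-form near $o$, because $F_h$ vanishes near the singular points.

Subtract a smooth local potential of this form from $\log\|\mathbf e\|^2$, where $\mathbf e$ is a holomorphic frame. The result is continuous, and pluriharmonic outside a proper analytic subset. It is therefore pluriharmonic. So $D^h$ extends smoothly across $o$.

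Next, choose a holomorphic lift $\alpha_p$ of the relative connection matrix near each $p$, away from a set $\Gamma_p$:

- in case (K), take any lift to $\Omega^1_X$, and let $\Gamma_p=X\setminus U$ near $p$;
- in case (P), take $\alpha_p=A\,dx/G_y$, and let $\Gamma_p=X\cap\{G_y=0\}$ near $p$.

A partition of unity gives an extension $\nabla^1$ on $U\setminus\bigcup\Gamma_p$ which equals $d+\alpha_p$ on a neighbourhood $W_p$ of each $p$. We take $W_p$ small enough that the frame is orthonormal on it. After shrinking $S$, the set $\Gamma_p$ lies in $W_p$ and is finite over $S$.

By (7), $T^{2,1}(\nabla^1)$ vanishes on $W_p\setminus\Gamma_p$. It extends by zero to a smooth form on $U$, with support proper over $S$. Hence
$$D^1=D^h+\kappa\,\pi_*T^{2,1}(\nabla^1)$$
is smooth near $o$.

**Step 3: comparison with $D$.** Fix $s\in S^\circ$ near $o$. Over a neighbourhood of $s$, the only singularities of $\nabla^1$ lie along the $\Gamma_p$ of type (P). Since $X_s$ is smooth, $G_x\ne0$ on $\Gamma_{p,s}$.

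Choose a cutoff $\chi$ supported in $W_p\cap\{G_x\neq0\}$ and equal to $1$ near $\Gamma_{p,s}$. Put $d_SG=\sum_j(\partial G/\partial s_j)\,ds_j$, and replace $\alpha_p$ by
$$A\Big(\frac{dx}{G_y}+\chi\,\frac{d_SG}{G_xG_y}\Big).$$
Where $\chi=1$, this equals $-A\,dy/G_x$, because $dG=0$ on $X$. So over a neighbourhood of $s$ we obtain a smooth extension of $\nabla_{\rm rel}$. By Lemma 1, it computes $D$.

On $W_p$, its transgression form satisfies
$$T^{2,1}=e_2(A)\,\frac{dx}{G_y}\wedge\bar\partial\chi\wedge\frac{d_SG}{G_xG_y}.$$
Put $\phi=e_2(A)\,\partial G/\partial s_j$ and $\psi=\phi\,dx/(G_xG_y^2)$. By Stokes' theorem, the contribution of $p$ to the $ds_j$-coefficient of $D-D^1$ is
$$\kappa\int_{X_s}\psi\wedge\bar\partial\chi=2\pi i\kappa\sum_{q\in\Gamma_{p,s}}\operatorname{res}_q\psi=-\sum_{q\in\Gamma_{p,s}}\operatorname{res}_q\psi. \tag{15}$$

**Step 4: moving the residues.** For $s=o$, the pair $(G_y,GG_x)$ has an isolated zero at $p$. Sum over its zeros in a small ball, and define
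$$H(s)=\sum_q\operatorname{Res}_q[\phi;G_y,GG_x].$$
This is smooth near $o$, because it is an integral over the boundary sphere [GH, Ch. 5, §1].

For $s\in S^\circ$, the zeros fall into two disjoint sets.

- If $q\in\Gamma_{p,s}$, then $G_x(q)\neq 0$. The term is $\operatorname{Res}_q[\phi/G_x;G_y,G]=\operatorname{res}_q\psi$, since $dx\wedge dy=(dx/G_y)\wedge dG$ for fixed $s$.
- If $q$ is a critical point of $G$, then $G(q)\ne0$. The term is $-\operatorname{Res}_q[\phi/G;G_x,G_y]$.

Therefore (15) equals the $ds_j$-coefficient of $\Theta_p$, minus $H$. It follows that $D-\sum\Theta_p$ extends smoothly across $o$. It is holomorphic on the dense set $S^\circ$ by Lemma 1, so it is holomorphic. ∎

## 7. Proof of Corollary D

In parts 1 and 2 we may take the $M_i$ very ample, by additivity. General sections $m_2,\dots,m_n$ cut out a flat family $C$ of reduced curves near $o$, by Bertini's theorem. They are admissible over a dense open set.

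The restriction isomorphism for $\mathcal I$ is defined on a full neighbourhood of $o$. Where the tuple is admissible, it identifies $D$ with $D_C$.

**Part 1.** The restricted connection satisfies (K) at every singular point of $C_o$. Apply Theorem C.

**Part 2.** At a general point of $Y$, choose coordinates with $xy=t$, and write
$$\nabla_{\rm rel}=d+A\,\frac{dx}{x}+\sum_l A_l\,dz_l .$$
On $Y$, flatness gives $\partial A/\partial z_l+[A_l,A]=0$. So $e_2(A_Y)$ is constant.

The curve $C$ meets $Y$ transversally at $(M_2\cdots M_n\cdot Y)$ general points. As $Y$ varies, these are all the singular points of $C_o$. At each one, $C$ has equation $G=xy-t$, and $dx/G_y=dx/x$. Each $dz_l$ restricts to a multiple of $dx/x$ whose coefficient vanishes at the node.

Since $\operatorname{Res}_0[\phi;y,x]=-\phi(0)$, each node contributes $e_2(A_Y)\,dt/t$, up to a holomorphic form.

**Part 3.** Let $J=(f_x,f_y)$ in the local ring at $p$. The Briançon–Skoda theorem gives $f^2\in J$ [BS]. Hence
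$$\frac{\partial G/\partial t}{G}=\frac1{t-f}\equiv\frac1t+\frac f{t^2}\pmod J .$$
The residue vanishes on $J$, which proves the formula. By Saito's theorem [Sa], $f\in J$ exactly when the singularity is quasi-homogeneous. In that case $R_1=0$.

Now take a germ that is not quasi-homogeneous, with Milnor number $\mu$. It is determined up to a change of coordinates by its $(\mu+1)$-jet. Let $f$ be that jet plus a general binary form of degree $\mu+2$. By Bertini's theorem, the projective closure of $\{f=0\}$ is smooth away from the origin. Let $X$ be the family of projective closures of $\{f=t\}$, over a Zariski neighbourhood of $t=0$.

The residue pairing on $\mathbb C\{x,y\}/J$ is nondegenerate [GH, Ch. 5]. This algebra is spanned by polynomials of degree at most $\mu-1$. Since $f\notin J$, there is such a polynomial $a$ with
$$\operatorname{Res}_0[fa;f_x,f_y]\neq0 .$$
The curves have degree $\mu+2$, so by adjunction $dx/f_y$ and $a\,dx/f_y$ are global sections of $\omega_{X/S}$. Give $L=L'=\mathcal O_X$ the relative connections $d+a\,dx/f_y$ and $d+dx/f_y$. Then $e_2(A)=a$ and $R_1\ne0$. The origin is the only singular point of $X_0$, so $D$ has a double pole. ∎

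## References

- **[BE]** S. Bloch, H. Esnault, *Relative algebraic differential characters*, arXiv:math/9912015.
- **[BS]** J. Briançon, H. Skoda, *Sur la clôture intégrale d'un idéal de germes de fonctions holomorphes en un point de $\mathbb C^n$*, C. R. Acad. Sci. Paris 278 (1974).
- **[CL]** J. Carrell, D. Lieberman, *Vector fields and Chern numbers*, Math. Ann. 225 (1977).
- **[De]** P. Deligne, *Le déterminant de la cohomologie*, Contemp. Math. 67 (1987).
- **[El]** R. Elkik, *Fibrés d'intersections et intégrales de classes de Chern*, Ann. Sci. ÉNS 22 (1989); *Métriques sur les fibrés d'intersection*, Duke Math. J. 61 (1990).
- **[EF]** D. Eriksson, G. Freixas i Montplet, *Deligne–Riemann–Roch and intersection bundles*, arXiv:2305.13129, §§6–7.
- **[EFW]** D. Eriksson, G. Freixas i Montplet, R. Wentworth, *Complex Chern–Simons bundles in the relative setting*, arXiv:2109.02033.
- **[FW]** G. Freixas i Montplet, R. Wentworth, *Deligne pairings and families of rank one local systems on algebraic curves*, arXiv:1507.02920.
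- **[GH]** P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.
- **[KM]** J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.
- **[Mo]** A. Moriwaki, *The continuity of Deligne's pairing*, arXiv:math/9904070.
- **[Mou]** C. Mourougane, *Computations of Bott–Chern classes on $\mathbb P(E)$*, Duke Math. J. 124 (2004).
- **[Sa]** K. Saito, *Quasihomogene isolierte Singularitäten von Hyperflächen*, Invent. Math. 14 (1971).
- **[Va]** A. N. Varchenko, *On the local residue and the intersection form on the vanishing cohomology*, Math. USSR-Izv. 26 (1986), 31–52.
- **[Zh]** S. Zhang, *Heights and reductions of semi-stable varieties*, Compositio Math. 104 (1996), §1.
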